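\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{restated}{Theorem 1 (round-by-round form)}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eu}{\mathrm e}
\newcommand{\SM}{\textnormal{SM}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\GC}{\textnormal{\textsc{Greedy-Commit}}}

\title{Decentralized Matching Without a Factor-Revealing LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a market in which agents are matched over many rounds, and a pair learns whether it is compatible only by being matched. Jeloudar, Lo, Pollner and Saberi proved that a decentralized stable matching process in this market earns at least $0.316$ times the reward of the optimal online algorithm. Their proof splits the optimum into quadratically many classes of edges, conditions on pairs of histories, and bounds a factor-revealing linear program through its dual.

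We give a short, self-contained proof of the same bound that needs none of these steps. It consists of an independence observation, two counts and a one-line recurrence. The argument also improves their guarantees from $1/7$ to $0.316$ for many-to-one matching, from $1/11$ to $0.258$ for arbitrary capacities, and from $1/(2k)$ to $(1-1/\eu)/k$ for teams of at most $k$ agents.
\end{abstract}

\section{Introduction}

A finite group of agents is matched in each of $T$ rounds. Every pair $e$ is compatible with a known probability $p_e$, independently of the other pairs. Compatibility never changes, and it is revealed when the pair is first matched. The platform's reward is a weighted sum, over the rounds, of the number of compatible pairs matched. Jeloudar, Lo, Pollner and Saberi \cite{JLPS} use this model to describe mentorship programs, recurring gig work and kidney exchange.

There are two natural ways to run such a market. The optimal online algorithm, \OPT, dictates every match, and may separate a compatible pair in order to explore. The stable matching process, \SM, leaves the choice to the agents: compatible pairs stay together, and everyone else pairs off in decreasing order of success probability. The main theorem of \cite{JLPS} bounds the cost of this decentralization.

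\begin{theorem}[\cite{JLPS}]\label{thm:main}
In expectation, \SM\ earns at least a $\frac12(1-1/\eu)>0.316$ fraction of the reward of \OPT.
\end{theorem}

Our contribution is a simpler proof of Theorem~\ref{thm:main}. Like the original, it applies to general graphs, to arbitrary tie-breaking, and to each round separately. Changing one line recovers the guarantee for \GC\ \cite{CIKMR}, which pairs the free agents by a maximum-weight matching.

\begin{theorem}[\cite{JLPS}]\label{thm:gc}
In expectation, \GC\ earns at least a $\frac12(1-1/\eu^2)>0.43$ fraction of the reward of \OPT.
\end{theorem}

In Section~\ref{sec:cap} we apply the same proof to agents with capacities and to teams, where it gives better constants than those of \cite{JLPS}. That section is not needed for Theorem~\ref{thm:main}.

\subsection{Technical Ingredients}

Fix a round $t$. The proof in \cite{JLPS} compares round $i$ of \OPT\ with round $j$ of \SM\ for every $i,j\le t$, each time conditioning on a history of each algorithm. It then combines the comparisons in a linear program with $t^2+2t$ variables and exhibits a dual solution. We instead compare one round of \SM\ with \emph{everything} that \OPT\ tries in its first $t$ rounds. These edges form a graph of maximum degree at most $t$, and we never track when they were tried.

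\paragraph{Flipping Lemma.}
The two algorithms learn different things, but neither can react to an edge before selecting it. We express this by flipping the outcome of a single edge. It follows that, on the sets we need, successes may be replaced by their probabilities. This takes the place of conditioning on histories.

\paragraph{Gap Lemma.}
Two counts then show that each round of \SM\ closes at least a $1/t$ fraction of the gap between its expected reward and half the expected round-$t$ reward of \OPT. After $t$ rounds, at most a $1/\eu$ fraction of the gap is left. This takes the place of the linear program and its dual.

\subsection{Relationship with Prior Work}

\paragraph{Decentralized matching.}
The closest work is \cite{JLPS}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of. We keep its idea of separating the edges of \OPT\ that touch the matching of \SM\ from those still available to \SM. Our two counts correspond to its Charging and Domination Lemmas, as Section~\ref{sec:discussion} explains. We do not invoke any of its results.

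\paragraph{Query-commit.}
Chen et al.\ \cite{CIKMR} introduced the problem of querying a matching in each round, and proved a factor of $1/4$ against a benchmark that must keep its successful edges. The fact that an algorithm's decision to query an edge is independent of that edge's outcome is standard in this literature; see Bansal et al.\ \cite{BGLMNR} and Gupta and Nagarajan \cite{GN}. The latter also use it to analyze a greedy algorithm, charging each rejected element either to the successes or to likelier queries. The Flipping Lemma is this fact applied to two algorithms at once.

\paragraph{Greedy submodular maximization.}
Comparing one greedy step with a whole optimal solution, and iterating the resulting recurrence, is the classical method of Nemhauser, Wolsey and Fisher \cite{NWF}. Golovin and Krause \cite{GK} use it for adaptive policies. We borrow this method, though we need no submodularity. Our point is that it applies directly to \SM\ once the target is set at half of \OPT.

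\section{Stable Matching in General Graphs}\label{sec:model}

Let $V$ be the set of agents. Pairs with $p_e=0$ yield neither reward nor information, so we discard them and call the remaining pairs \emph{edges}. The outcomes $X_e\sim\mathrm{Bernoulli}(p_e)$ are independent and are drawn once, before the first round. An edge is \emph{successful} if $X_e=1$. For a set $R$ of edges, write
\[
X(R)=\sum_{e\in R}X_e,\qquad p(R)=\sum_{e\in R}p_e .
\]
In each round $t$, an online algorithm selects a matching $N_t$, knowing only the outcomes of the edges it selected earlier. Its reward is $\sum_{t=1}^T\omega_tX(N_t)$, for given weights $\omega_t\ge0$. The algorithm \OPT\ maximizes the expected reward. The decentralized process runs as follows.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Stable Matching (\SM)}

\smallskip
Start with $A_0=\emptyset$. In round $j=1,\dots,T$:
\begin{itemize}
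\item Let $F_j$ consist of the edges that \SM\ has not yet selected and that share no endpoint with an edge of $A_{j-1}$.
\item Build a matching $M_j\subseteq F_j$ greedily, in nonincreasing order of $p_e$.
\item Select $A_{j-1}\cup M_j$, and let $A_j$ be the set of its successful edges.
\end{itemize}
\end{minipage}}
\end{center}

Ties may be broken by any online rule. The only property of the matching $M_j$ that we use is that it leaves no blocking pair:
\begin{equation}\label{eq:stable}
\text{every $e\in F_j$ shares an endpoint with some $f\in M_j$ such that $p_f\ge p_e$.}
\end{equation}
Here $f=e$ is allowed.

Let $s_j=\EE|A_j|$, and let $o_t$ be the expected number of successful edges that \OPT\ selects in round $t$. Multiplying the following inequality by $\omega_t$ and summing over $t$ gives the theorem as stated in the introduction.

\begin{restated}
For every round $t$,
\[
s_t\;\ge\;\frac12\Big(1-\Big(1-\frac1t\Big)^{t}\Big)\,o_t\;\ge\;\frac12\Big(1-\frac1\eu\Big)\,o_t .
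\]
\end{restated}

The proof does not use optimality, so \OPT\ may be any online algorithm. By conditioning on any internal randomness, we may assume that both algorithms are deterministic. We take them to be defined on all outcome vectors, including those of probability zero.

\subsection{The Flipping Lemma}

Run \SM\ and \OPT\ on the same outcomes. Fix $t$, and let $Q$ be the set of all edges that \OPT\ selects in rounds $1,\dots,t$.

\begin{lemma}[Flipping Lemma]\label{lem:flip}
If $R$ is $M_j$ or $Q\cap F_j$, then $\EE[X(R)]=\EE[p(R)]$.
\end{lemma}

\begin{proof}
Fix an edge $e$ and the outcomes of all other edges, and compare the runs with $X_e=0$ and $X_e=1$. An online algorithm makes the same selections in both runs up to and including the first round, if any, in which it selects $e$. Hence $e\in Q$ in both runs or in neither. If \SM\ selects $e$ before round $j$, it does so in both runs, and $e$ is outside $F_j$ and $M_j$ in both. Otherwise its first $j-1$ rounds are identical in the two runs, and so are $F_j$ and $M_j$.

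Thus the event $e\in R$ is determined by the other outcomes, and $\PP[e\in R,\ X_e=1]=p_e\,\PP[e\in R]$. Sum over $e$.
\end{proof}

\subsection{The Gap Lemma}

\begin{lemma}[Gap Lemma]\label{lem:gap}
For all $1\le j\le t$, we have $o_t-2s_{j-1}\le 2t\,(s_j-s_{j-1})$.
\end{lemma}

\begin{proof}
Let $O\subseteq Q$ be the successful edges that \OPT\ selects in round $t$. A successful edge that \SM\ selected before round $j$ belongs to $A_{j-1}$. So every edge of $O\setminus F_j$ contains one of the $2|A_{j-1}|$ endpoints of $A_{j-1}$. Since $O$ is a matching,
\begin{equation}\label{eq:count1}
|O|-2|A_{j-1}|\le X(Q\cap F_j).
\end{equation}
Next, charge each $e\in Q\cap F_j$ to an edge $f\in M_j$ given by \eqref{eq:stable}. Every vertex lies in at most $t$ edges of $Q$, so each $f$ is charged at most $2t$ times. Therefore
\begin{equation}\label{eq:count2}
p(Q\cap F_j)\le 2t\,p(M_j).
\end{equation}
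Taking expectations and using Lemma~\ref{lem:flip} twice,
\[
o_t-2s_{j-1}\le\EE[p(Q\cap F_j)]\le 2t\,\EE[X(M_j)]=2t\,(s_j-s_{j-1}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The Gap Lemma rearranges to $o_t-2s_j\le(1-1/t)(o_t-2s_{j-1})$. Starting from $s_0=0$ and applying this for $j=1,\dots,t$ gives
\[
o_t-2s_t\le(1-1/t)^t\,o_t\le o_t/\eu ,
\]
which is the theorem. \qed

\subsection{Discussion: Is anything lost without the LP?}\label{sec:discussion}

The dual solution in \cite{JLPS} is given the value
\[
2+\frac{2(t-1)^t}{t^t-(t-1)^t}=\frac{2}{1-(1-1/t)^t},
\]
so our bound agrees with theirs for every $t$. The Gap Lemma is also what one obtains by summing their Refined Domination Lemma over all rounds of \OPT\ and adding their Charging Lemma for the rounds before $j$. Thus only these $t$ sums matter, and they can be proved without introducing the individual terms.

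Their bound for \GC\ is recovered as well. That algorithm differs from \SM\ only in choosing $M_j$ to maximize $p(M_j)$ over all matchings in $F_j$.

\begin{proof}[Proof of Theorem~\ref{thm:gc}]
Lemma~\ref{lem:flip} and \eqref{eq:count1} are unaffected. The set $Q\cap F_j$ is a union of $t$ matchings in $F_j$, so \eqref{eq:count2} improves to $p(Q\cap F_j)\le t\,p(M_j)$. Hence $o_t-2s_{j-1}\le t(s_j-s_{j-1})$. For $t=1$ this says $s_1\ge o_1$. For $t\ge2$, iterating gives $o_t-2s_t\le(1-2/t)^t\,o_t\le o_t/\eu^2$.
\end{proof}

\section{Capacitated Matching and Teams}\label{sec:cap}

Now give each agent $v$ a positive integer capacity $C(v)$. A set of edges may be selected in a round if at most $C(v)$ of them contain $v$, for every $v$. In round $j$, \SM\ keeps $A_{j-1}$ and scans the edges it has not yet selected in nonincreasing order of $p_e$. It adds an edge to $M_j$ whenever $A_{j-1}\cup M_j$ stays within the capacities. We call the market \emph{many-to-one} if every edge has an endpoint of capacity one.

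\begin{theorem}\label{thm:cap}
With arbitrary capacities, \SM\ earns in expectation at least a $\frac13(1-\eu^{-3/2})>0.258$ fraction of the reward of \OPT. In a many-to-one market, the fraction is at least $\frac12(1-1/\eu)>0.316$.
\end{theorem}

In the teams problem, edges are sets of at most $k$ agents, again with independent outcomes. A matching is a family of disjoint edges, and \SM\ is defined as in Section~\ref{sec:model}.

\begin{theorem}\label{thm:teams}
With teams of at most $k$ agents, \SM\ earns in expectation at least a $(1-1/\eu)/k$ fraction of the reward of \OPT.
\end{theorem}

\begin{proof}
The factor $2$ in \eqref{eq:count1} and \eqref{eq:count2} is the number of vertices in an edge. Replacing it by $k$ gives $o_t-ks_j\le(1-1/t)(o_t-ks_{j-1})$, and so $o_t-ks_t\le o_t/\eu$.
\end{proof}

The factors proved in \cite{JLPS} for these three settings are $1/11$, $1/7$ and $1/(2k)$, respectively.

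\subsection{How should a partly filled agent be charged?}

An agent with few free slots tries few new edges under \SM, but may try many under \OPT. To compensate, we split each edge of \OPT\ between the filled and the free slots of one endpoint.

Fix $j\le t$, and define $Q$ and $O$ as before. Let $d(v)$ be the number of edges of $A_{j-1}$ at $v$, let $r(v)=1-d(v)/C(v)$, and let $M_j(v)$ be the set of edges of $M_j$ at $v$. If the scan in round $j$ rejects $e$, then some endpoint $v_e$ of $e$ already has $C(v_e)-d(v_e)$ edges in $M_j$, each of probability at least $p_e$. Hence
\begin{equation}\label{eq:owner}
r(v_e)\,p_e\le \frac{p(M_j(v_e))}{C(v_e)}.
\end{equation}
For arbitrary capacities, let $U$ be the set of rejected edges. In a many-to-one market, let $U$ also include the edges $e\in M_j$, with $v_e$ an endpoint of capacity one. These edges satisfy \eqref{eq:owner} with equality. We choose the endpoints by a fixed rule, so that $U$ and all the $v_e$ are determined by the first $j-1$ rounds of \SM.

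\begin{lemma}[Free Capacity Lemma]\label{lem:free}
We have $\EE\big[\sum_{e\in O\cap U}r(v_e)\big]\le 2t\,(s_j-s_{j-1})$.
\end{lemma}

\begin{proof}
Let $c_e=r(v_e)$ for $e\in Q\cap U$, and $c_e=0$ otherwise. No edge of $U$ or $M_j$ is selected by \SM\ before round $j$. So, as in Lemma~\ref{lem:flip}, flipping $X_e$ changes neither $c_e$ nor whether $e\in M_j$. Also, $v$ lies in at most $tC(v)$ edges of $Q$. By \eqref{eq:owner},
\[
\EE\Big[\sum_e c_eX_e\Big]=\EE\Big[\sum_e c_ep_e\Big]
\le t\,\EE\Big[\sum_v p(M_j(v))\Big]=2t\,\EE[p(M_j)]=2t\,(s_j-s_{j-1}).
\]
The lemma follows because the edges of $O$ are successful and lie in $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cap}}

For each $e\in O\cap U$, write $1=d(v_e)/C(v_e)+r(v_e)$. Lemma~\ref{lem:free} bounds the expected sum of the second terms. Since $O$ has at most $C(v)$ edges at $v$, the first terms sum to at most $\sum_v d(v)=2|A_{j-1}|$. It remains to count $O\setminus U$.

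In a many-to-one market, $O\setminus U\subseteq A_{j-1}$. For each such edge let $v_e$ be an endpoint of capacity one, so that $1=d(v_e)/C(v_e)$. The bound $2|A_{j-1}|$ still holds for the sum of $d(v_e)/C(v_e)$ over all of $O$. This gives the Gap Lemma unchanged, and Section~\ref{sec:proof} applies.

With arbitrary capacities, $O\setminus U\subseteq A_j$. Hence $o_t\le s_j+2s_{j-1}+2t(s_j-s_{j-1})$, which rearranges to
\[
o_t-3s_j\le\frac{2t-2}{2t+1}\,(o_t-3s_{j-1}).
\]
The factor on the right lies in $[0,\eu^{-3/(2t)}]$. This is clear for $t=1$, and for $t\ge2$ the convexity of $1/x$ gives
\[
\ln\frac{2t+1}{2t-2}=\int_{2t-2}^{2t+1}\frac{dx}{x}\ge\frac{3}{2t-1/2}>\frac3{2t}.
\]
Iterating yields $o_t-3s_t\le\eu^{-3/2}\,o_t$, as required. \qed

\section{Conclusion and Future Directions}

The $0.316$ guarantee rests on three facts about the benchmark: its selection in round $t$ is a matching, it has tried at most $t$ partners for each agent by then, and it cannot see an outcome before trying the edge. These facts reduce the analysis to the usual recurrence for a greedy algorithm.

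We have not improved the constant in Theorem~\ref{thm:main}. An example in \cite{JLPS} shows that it cannot exceed $1/2$, and we leave the exact value open. One source of slack is \eqref{eq:count1}, which counts every successful edge of $Q\cap F_j$, although \OPT\ can use at most one of them at each vertex. It would also be interesting to know whether $0.316$ holds for arbitrary capacities.

\end{document}
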